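\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}

\def\I{\mathcal{I}}
\def\C{\mathscr{C}}
\def\M{\mathscr{M}}
\def\N{\mathscr{N}}
\def\A{\mathfrak{A}}
\def\PG{\mathrm{PG}}
\def\F{\mathbb{F}}
\def\P{\mathbf{P}}

\begin{document}
\title{On chords of the twisted cubic in $\PG(3,q)$ and the point-plane incidence matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
The stabilizer of a twisted cubic in $\PG(3,q)$, $q\ge5$, has five orbits on points and five on planes. Bartoli, Davydov, Marcugini, and Pambianco found the incidence numbers between these orbits. All of them are derived here from one count of the pairs formed by a chord and a plane containing it. The dependence on $q$ modulo $3$ comes from the integrality of one of the resulting numbers. The cases $q=2,3,4$ are settled without a computer, and the application to multiple covering codes is proved as well.

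\section{Introduction}
Let $q$ be a prime power, $\F_q$ the field of order $q$, and $\F_q^+=\F_q\cup\{\infty\}$. Throughout, $q\equiv\xi\pmod3$ with $\xi\in\{-1,0,1\}$. An $[n,k,d]_qR$ code is a linear $[n,k,d]$ code over $\F_q$ whose covering radius is $R$.

The orbits of points and planes of the projective space $\PG(3,q)$ under the stabilizer of a twisted cubic are classical \cite{BH}, \cite[Chapter 21]{Hirs}. In \cite[Theorems 3.1, 3.2]{BDMP}, the number of planes of each orbit through a point of each orbit is determined, and the associated Reed--Solomon codes are shown to be asymptotically optimal multiple coverings. That proof takes the point orbits in turn. For $\xi=1$ it counts triples whose product is a cube. For $\xi=-1$ it uses a trace argument if $q$ is even, and conics and a character sum if $q$ is odd. For $q\le4$ it uses a computer.

Among later works, \cite[Section 2.2]{BPS} studies the trisecant planes through a point by projecting onto a singular plane cubic, \cite{CP} obtains the point-plane incidences for even $q\ge8$, and \cite{DMP26} treats the full stabilizer for $q\le4$. The problem also has an equivalent form in number theory, namely the evaluation of the orbital Gauss sums of binary cubic forms; see Remark~\ref{rem_gauss}. These sums were found by Mori \cite{Mori}. Taniguchi and Thorne \cite{TT} rederive them by tabulating how the orbits meet several subspaces and their annihilators, applying the Fourier transform, and inverting a matrix. (Our account of \cite{CP} follows \cite{DMP26}, and that of \cite{Mori,TT} is from memory. No proof below relies on them.)

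In this paper we prove both theorems of \cite{BDMP} from the fact that a point and a line lie in one common plane, or in $q+1$ if they are incident. Summing over the tangents, the real chords, and the imaginary chords gives a \emph{triangular} system, valid for every point and every $q$ (Lemma~\ref{lem_count}). For $\xi\ne0$, the integrality of its solution then shows which orbits lie on which chords (Corollary~\ref{cor_mod3}). Thus no characters, cubic residues, or conics are needed, no orbit distribution along a chord has to be computed beforehand when $\xi\ne0$, and the cases $\xi=\pm1$, with $q$ even or odd, are handled together.

Several ingredients are known. The relation for real chords occurs, for points off the cubic, in \cite[Section 4]{BDMP}. The numbers of chords in a plane are recorded in \cite[Table 1]{DMP21}. Averaging over the translates of a subspace is the principle of \cite{TT}, the closest earlier method known to us; our count is an elementary form of it. The description of planes by binary forms is standard, see e.g.\ \cite{BPS,GL,KP}. The contribution here is the joint use of the three kinds of chords, together with the integrality argument.

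Section~\ref{sec_prelim} fixes notation and proves the classical facts that we need. The theorems are stated in Section~\ref{sec_main}. Section~\ref{sec_rel} contains the count, from which Sections~\ref{sec_r} and~\ref{sec_k} deduce the incidence matrix. Section~\ref{sec_code} deals with the codes.

\section{Preliminaries}\label{sec_prelim}
\subsection{Twisted cubic}
We write $\P(x_0,x_1,x_2,x_3)$ for a point of $\PG(3,q)$. The \emph{twisted cubic} is
\[
\C=\{P(t)\mid t\in\F_q^+\},\qquad P(t)=\P(t^3,t^2,t,1),\quad P(\infty)=\P(1,0,0,0).
\]
The plane $\sum c_ix_i=0$ is identified with the form $f=c_0X^3+c_1X^2Y+c_2XY^2+c_3Y^3$, and a point $A=\P(x_0,x_1,x_2,x_3)$ with the functional $A(f)=\sum c_ix_i$, both up to a scalar. Put $l_t=X-tY$ and $l_\infty=Y$. Then $P(t)$ lies in $f$ if and only if $l_t\mid f$; in particular, no plane contains four points of $\C$. The \emph{osculating plane} at $P(t)$ is $l_t^3$.

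Factorization over $\F_q$ divides the planes into five classes. Below, $s,t,u$ are distinct and $g$ is an irreducible quadratic form.
\begin{equation}\label{eq_planes}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
\text{class}&\N_1&\N_2&\N_3&\N_4&\N_5\\\hline
\text{form}&l_t^3&l_s^2l_t&l_sl_tl_u&l_tg&\text{irreducible}\\
\text{points of }\C&1&2&3&1&0\\
\text{size}&q+1&q^2+q&\frac{q^3-q}6&\frac{q^3-q}2&\frac{q^3-q}3
\end{array}
\end{equation}
For any nonzero quadratic form $g$, the \emph{chord} $\ell_g$ is the common line of the planes $gX$ and $gY$. Hence
\begin{equation}\label{eq_div}
\text{the plane $f$ contains $\ell_g$}\iff g\mid f.
\end{equation}
There are $q+1$ \emph{tangents} ($g=l_t^2$), $\binom{q+1}2$ \emph{real chords} ($g=l_sl_t$, $s\ne t$), and $\binom q2$ \emph{imaginary chords} ($g$ irreducible). A non-tangent chord joins its \emph{ends} $P(s),P(t)$, where $s,t\in\F_{q^2}^+$ are the roots of $g$.

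\begin{notation}
We use these symbols and names:
\begin{align*}
&G_q&&\text{the stabilizer of $\C$ in }PGL(4,q);\\
&r_i(A)&&\text{the number of planes of $\N_i$ containing the point }A;\\
&m_\Gamma\text{-point}&&\text{a point $A\notin\C$ with }r_1(A)=m;\\
&\text{T-, RC-, IC-point}&&\text{a point off $\C$ on a tangent, real chord, imaginary chord};\\
&\text{TO-point}&&\text{for $\xi=0$, a T-point which is a $1_\Gamma$-point}.
\end{align*}
\end{notation}

A matrix $\varphi\in GL(2,q)$ acts on points by $(\varphi A)(f)=A(f\circ\varphi)$ and on planes by $f\mapsto f\circ\varphi^{-1}$. This gives a subgroup $H\cong PGL(2,q)$ of $G_q$, acting on $\C$ by fractional linear maps of $t$. The one result that we quote is that $G_q=H$ for $q\ge5$ \cite[Lemma 21.1.3]{Hirs}.

For $q\ge5$ the next theorem is part of the background taken from \cite{Hirs} in \cite{BDMP}. We include a proof in order to cover $q=2,3,4$.

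\begin{thm}\label{th_orbits}
Let $q\ge2$.
\begin{description}
\item[(i)] A point off $\C$ is on a unique chord. A point of $\C$ is on one tangent, $q$ real chords, no imaginary chord, and one osculating plane.
\item[(ii)] The $H$-orbits of planes are $\N_1,\dots,\N_5$.
\item[(iii)] Let $\xi\ne0$. The $H$-orbits of points are $\M_1=\C$ and the sets $\M_2,\M_3,\M_4,\M_5$ of $m_\Gamma$-points with $m=2,3,1,0$, respectively. The null polarity
\[
\A:\ \P(x_0,x_1,x_2,x_3)\longmapsto x_3X^3-3x_2X^2Y+3x_1XY^2-x_0Y^3
\]
maps $\M_j$ bijectively onto $\N_j$.
\item[(iv)] Let $\xi=0$. The $H$-orbits of points are $\M_1=\C$ and the sets $\M_2,\M_3,\M_4,\M_5$ of $(q+1)_\Gamma$-, TO-, RC-, and IC-points, of sizes $q+1$, $q^2-1$, $\frac{q^3-q}2$, $\frac{q^3-q}2$. The points of $\M_2$ are T-points, and $r_1(A)=1$ for $A\notin\M_2$.
\end{description}
\end{thm}

\begin{proof}
\textbf{(i)} We have $A\in\ell_g$ exactly when the coefficient vector of $g$ is in the kernel of $\left(\begin{smallmatrix}x_0&x_1&x_2\\x_1&x_2&x_3\end{smallmatrix}\right)$. The rows are dependent only if $A\in\C$, so off $\C$ the kernel has dimension one. Also, $P(t)\in\ell_g$ if and only if $l_t\mid g$, and $l_t\mid l_s^3$ only for $s=t$.

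\textbf{(ii)} Consider the roots of the forms. The group $H$ is triply transitive on $\F_q^+$, and the maps $t\mapsto at+b$ are transitive on $\F_{q^2}\setminus\F_q$. A fixed point of a nonidentity element has degree at most two over $\F_q$. So $H$, of order $q^3-q$, acts freely, hence transitively, on $\F_{q^3}\setminus\F_q$.

\textbf{(iii)} The image of $A$ under $\A$, written in variables $a,b$, is $A\big((aY-bX)^3\big)$. Applying $\varphi$ to both $(a,b)$ and $(X,Y)$ multiplies $aY-bX$ by $\det\varphi$. Therefore $\A$ commutes with $H$. It is bijective because $3\ne0$, and it sends $P(t)$ to $l_t^3$. The same expression shows that $r_1(A)$ is the number of roots in $\F_q^+$ of the image of $A$. Now apply (ii) and \eqref{eq_planes}.

\textbf{(iv)} The osculating planes $a^3Y^3-b^3X^3$ are the planes through the line $L:x_0=x_3=0$. So $L$ is $H$-invariant, $r_1=q+1$ on $L$, and $r_1=1$ elsewhere. The tangent $x_0=x_1=0$ at $P(0)$ meets $L$ in one point, hence so does each tangent. As $L$ misses $\C$, these $q+1$ points are distinct by (i). Thus $L$ is an orbit of T-points. The maps $t\mapsto at$ act as $\mathrm{diag}(a^3,a^2,a,1)$, transitively on the $q-1$ TO-points $\P(0,0,c,1)$, $c\ne0$, of the tangent at $P(0)$. This gives $\M_3$.

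By the proof of (ii), $H$ is transitive on real chords and on imaginary chords, and the subgroup fixing both ends has order $q-1$ or $q+1$, respectively. This is the number of points of the chord off $\C$, so it suffices to show that the subgroup acts freely on them. Over $\F_{q^2}$, move the ends to $P(0),P(\infty)$. An element of the subgroup becomes $t\mapsto at$ and sends $\P(c,0,0,1)$ to $\P(a^3c,0,0,1)$; and $a^3=1$ forces $a=1$. The sizes follow from (i).
\end{proof}

\subsection{The point-plane incidence matrix}
Let $\I_{ij}$ be the $(0,1)$-matrix of incidences between the planes of $\N_i$ (rows) and the points of $\M_j$ (columns). Since both sets are orbits, $\I_{ij}$ has a constant row sum $k_{ij}$ and a constant column sum $r_{ij}$. Thus $r_{ij}=r_i(A)$ for $A\in\M_j$, and
\begin{equation}\label{eq_kr}
k_{ij}\,\#\N_i=r_{ij}\,\#\M_j.
\end{equation}

\subsection{Multiple covering codes and multiple saturating sets}
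We need the following cases of the definitions in \cite{BDGMP,BDMP}.

\begin{definition}
A set $S$ spanning $\PG(3,q)$ is \emph{$(2,\mu)$-saturating} if some point is on no bisecant of $S$, and each such point is in at least $\mu$ planes spanned by points of $S$. It is \emph{minimal} if the removal of any one point destroys this property.
\end{definition}

\begin{definition}
An $[n,k,5]_q3$ code $C$ is a \emph{$(3,\mu)$ multiple covering of the farthest-off points}, or \emph{$(3,\mu)$-MCF code}, if each vector at distance $3$ from $C$ is at distance $3$ from at least $\mu$ codewords. If $C$ has $A_5$ words of weight $5$, its \emph{$\mu$-density} is
\begin{equation}\label{eq_dens}
\gamma_\mu(C,3,q)=\frac{\binom n3(q-1)^3-10A_5}{\mu\left(q^{n-k}-\sum_{i=0}^2\binom ni(q-1)^i\right)}.
\end{equation}
A family of such codes is \emph{asymptotically optimal} if $\gamma_\mu\to1$ as $q\to\infty$.
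\end{definition}

\section{Main results}\label{sec_main}
The two theorems below are those of \cite[Section 3]{BDMP}.

\begin{table}[htbp]
\centering\small
\caption{Row sums $k_{ij}$ and column sums $r_{ij}$ of $\I_{ij}$ for $\xi=\pm1$}\label{tab1}
\smallskip
\renewcommand{\arraystretch}{1.4}
$\begin{array}{cc|ccccc}\hline
&&\M_1&\M_2&\M_3&\M_4&\M_5\\
&&\C&\text{T-points}&3_\Gamma\text{-points}&1_\Gamma\text{-points}&0_\Gamma\text{-points}\\\hline
\N_1&k_{1j}&1&2q&\frac{q^2-q}2&\frac{q^2-q}2&0\\
&r_{1j}&1&2&3&1&0\\\hline
\N_2&k_{2j}&2&2q-1&\frac{q^2-3q+2}6&\frac{q^2-q}2&\frac{q^2-1}3\\
&r_{2j}&2q&2q-1&q-2&q&q+1\\\hline
\N_3&k_{3j}&3&q-2&\frac{q^2+\xi q+4}6&\frac{q^2-\xi q}2&\frac{q^2+\xi q-2}3\\
&r_{3j}&\frac{q^2-q}2&\frac{q^2-3q+2}6&\frac{q^2+\xi q+4}6&\frac{q^2-\xi q}6&\frac{q^2+\xi q-2}6\\\hline
\N_4&k_{4j}&1&q&\frac{q^2-\xi q}6&\frac{q^2+\xi q}2&\frac{q^2-\xi q}3\\
&r_{4j}&\frac{q^2-q}2&\frac{q^2-q}2&\frac{q^2-\xi q}2&\frac{q^2+\xi q}2&\frac{q^2-\xi q}2\\\hline
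\N_5&k_{5j}&0&q+1&\frac{q^2+\xi q-2}6&\frac{q^2-\xi q}2&\frac{q^2+\xi q+1}3\\
&r_{5j}&0&\frac{q^2-1}3&\frac{q^2+\xi q-2}3&\frac{q^2-\xi q}3&\frac{q^2+\xi q+1}3\\\hline
\end{array}$
\end{table}

\begin{table}[htbp]
\centering\small
\caption{Row sums $k_{ij}$ and column sums $r_{ij}$ of $\I_{ij}$ for $\xi=0$}\label{tab2}
\smallskip
\renewcommand{\arraystretch}{1.4}
$\begin{array}{cc|ccccc}\hline
&&\M_1&\M_2&\M_3&\M_4&\M_5\\
&&\C&(q+1)_\Gamma\text{-points}&\text{TO-points}&\text{RC-points}&\text{IC-points}\\\hline
\N_1&k_{1j}&1&q+1&q-1&\frac{q^2-q}2&\frac{q^2-q}2\\
&r_{1j}&1&q+1&1&1&1\\\hline
\N_2&k_{2j}&2&1&2q-2&\frac{q^2-q}2&\frac{q^2-q}2\\
&r_{2j}&2q&q&2q&q&q\\\hline
\N_3&k_{3j}&3&1&q-3&\frac{q^2+q}2&\frac{q^2-q}2\\
&r_{3j}&\frac{q^2-q}2&\frac{q^2-q}6&\frac{q^2-3q}6&\frac{q^2+q}6&\frac{q^2-q}6\\\hline
\N_4&k_{4j}&1&1&q-1&\frac{q^2-q}2&\frac{q^2+q}2\\
&r_{4j}&\frac{q^2-q}2&\frac{q^2-q}2&\frac{q^2-q}2&\frac{q^2-q}2&\frac{q^2+q}2\\\hline
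\N_5&k_{5j}&0&1&q&\frac{q^2+q}2&\frac{q^2-q}2\\
&r_{5j}&0&\frac{q^2-q}3&\frac{q^2}3&\frac{q^2+q}3&\frac{q^2-q}3\\\hline
\end{array}$
\end{table}

\begin{thm}\label{th_main}
\textbf{\emph{A.}} Let $q\ge5$, so that $\N_i$ and $\M_j$ are the orbits of $G_q$.
\begin{description}
\item[(i)] The numbers $k_{ij}$ and $r_{ij}$ are those of Table~\ref{tab1} if $\xi\ne0$, and of Table~\ref{tab2} if $\xi=0$.
\item[(ii)] After suitable permutations of rows and columns,
\begin{align*}
&\I_{ij}^{tr}=\I_{ji},\text{ and so }k_{ij}=r_{ji},\text{ for all }i,j,&&\text{if }\xi\ne0;\\
&\I_{41}^{tr}=\I_{42}^{tr}=\I_{14}=\I_{15}&&\text{if }\xi=0.
\end{align*}
For each $i$, the submatrix $\I_{i4}$ for $\xi=1$ (resp.\ $\xi=-1$) has the same parameters as $\I_{i5}$ (resp.\ $\I_{i4}$) for $\xi=0$.
\item[(iii)] The rows of $\I_{21}$ are the blocks of a $2$-$(q+1,2,2)$ design. The rows of $\I_{31}$ are the blocks of a $3$-$(q+1,3,1)$ design, which is also a $2$-$(q+1,3,q-1)$ design.
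\end{description}
\textbf{\emph{B.}} The tables remain valid for $q=2,3,4$. Here $\N_i$ and $\M_j$ are the orbits of a copy of the symmetric group $\mathbf S_{q+1}$, namely $H\le G_q$ for $q=2,3$, and $G_4$ itself for $q=4$.
\end{thm}

The last sentence of A(ii) compares matrices for different values of $q$, which \cite{BDMP} calls the same. The meaning is that their dimensions, row sums, and column sums are given by the same polynomials in $q$.

\begin{thm}\label{th_code}
Let $q\ge5$. Put $\mu=(q^2-3q+2)/6$ if $\xi\ne0$, and $\mu=(q^2-3q)/6$ if $\xi=0$.
\begin{description}
\item[(i)] The $(q+1)$-set $\C$ is $(2,\mu)$-saturating and minimal.
\item[(ii)] Let $C$ be the generalized doubly-extended Reed--Solomon code whose parity check matrix has the points of $\C$ as columns. Then $C$ is a $[q+1,q-3,5]_q3$ code and a $(3,\mu)$-MCF code. Moreover, $\gamma_\mu(C,3,q)>1$, and these codes are asymptotically optimal.
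\end{description}
\end{thm}

\section{Relations given by the chords}\label{sec_rel}
In Sections~\ref{sec_rel}--\ref{sec_k}, $q\ge2$ is arbitrary.

\begin{lem}\label{lem_count}
Let a point $A$ lie on $\tau$ tangents, $\sigma$ real chords, and $\iota$ imaginary chords. Then the numbers $r_i=r_i(A)$ satisfy
\begin{align}
r_1+r_2&=q+1+q\tau,\label{eq_T}\\
r_2+3r_3&=\tbinom{q+1}2+q\sigma,\label{eq_R}\\
r_4&=\tbinom q2+q\iota,\label{eq_I}\\
r_1+r_2+r_3+r_4+r_5&=q^2+q+1.\label{eq_all}
\end{align}
\end{lem}

\begin{proof}
For each kind of chord, count the pairs $(\ell,f)$ in which $\ell$ is a chord of that kind and $f$ is a plane containing $\ell$ and $A$. A chord occurs in one pair if it misses $A$, and in $q+1$ pairs otherwise. This gives the right sides of \eqref{eq_T}--\eqref{eq_I}.

By \eqref{eq_div}, the chords in a plane correspond to its quadratic divisors. So, by \eqref{eq_planes}, they are: one tangent for $\N_1$; one tangent and one real chord for $\N_2$; three real chords for $\N_3$; one imaginary chord for $\N_4$; none for $\N_5$. This gives the left sides. Finally, \eqref{eq_all} counts all planes through $A$.
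\end{proof}

\section{The numbers $r_{ij}$ of planes through points}\label{sec_r}
For $A\notin\C$, put $m=r_1(A)$, and put $\varepsilon=0,1,-1$ according as the unique chord through $A$ is a tangent, real, or imaginary.

\begin{thm}\label{th_r}
The numbers $r_i(A)$ are as follows:
\begin{equation}\label{eq_sol}
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|ccccc}
&r_1&r_2&r_3&r_4&r_5\\\hline
A\in\C&1&2q&\frac{q^2-q}2&\frac{q^2-q}2&0\\
\varepsilon=0&m&2q+1-m&\frac{q^2-3q+2m-2}6&\frac{q^2-q}2&\frac{q^2+1-m}3\\
\varepsilon=\pm1&m&q+1-m&\frac{q^2+\varepsilon q+2m-2}6&\frac{q^2-\varepsilon q}2&\frac{q^2+\varepsilon q+1-m}3
\end{array}
\end{equation}
\end{thm}

\begin{proof}
By Theorem~\ref{th_orbits}(i), on $\C$ we have $r_1=1$ and $(\tau,\sigma,\iota)=(1,q,0)$. Off $\C$, this triple is $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ for $\varepsilon=0,1,-1$. Equations \eqref{eq_T}--\eqref{eq_all} now give $r_2,r_3,r_4,r_5$ in turn.
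\end{proof}

\begin{corollary}\label{cor_mod3}
On the orbits off $\C$, the pair $(m,\varepsilon)$ takes the values
\begin{equation}\label{eq_pairs}
\begin{array}{c|cccc}
&\M_2&\M_3&\M_4&\M_5\\\hline
\xi\ne0&(2,0)&(3,\xi)&(1,-\xi)&(0,\xi)\\
\xi=0&(q+1,0)&(1,0)&(1,1)&(1,-1)
\end{array}
\end{equation}
In particular, for $\xi\ne0$ the orbit $\M_2$ is the set of T-points.
\end{corollary}

\begin{proof}
Theorem~\ref{th_orbits} gives the second row and the values of $m$ in the first. By \eqref{eq_sol}, $3r_5=q^2+\varepsilon q+1-m$ for every $A\notin\C$. If $\xi\ne0$, reduction modulo $3$ yields $\varepsilon\equiv\xi(m-2)$, which determines $\varepsilon\in\{-1,0,1\}$.
\end{proof}

Substituting \eqref{eq_pairs} into \eqref{eq_sol} gives every $r_{ij}$ in Tables~\ref{tab1} and~\ref{tab2}.

\begin{rmk}\label{rem_gauss}
Let $\psi$ be a nontrivial additive character of $\F_q$. The sum of $\psi(A(f))$ over the $q-1$ forms representing a plane is $q-1$ if the plane contains $A$, and $-1$ otherwise. The sum over all forms of class $\N_i$ is therefore $q\,r_i(A)-\#\N_i$. This is the link with the Gauss sums of \cite{Mori,TT}.
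\end{rmk}

\section{The numbers $k_{ij}$ of points in planes. Structure of the incidence matrix}\label{sec_k}

\begin{proof}[Proof of Theorem~\ref{th_main}]
\textbf{A(i)} The $r_{ij}$ were found in Section~\ref{sec_r}. The $k_{ij}$ follow from \eqref{eq_kr}, with the orbit sizes in \eqref{eq_planes} and Theorem~\ref{th_orbits}.

\textbf{A(ii)} Let $\xi\ne0$. Use $\A$ to label the planes of each $\N_i$ by the points of $\M_i$. The incidence condition becomes $x_3y_0-3x_2y_1+3x_1y_2-x_0y_3=0$, which is unchanged when $x$ and $y$ are exchanged. So $\I_{ij}^{tr}=\I_{ji}$.

Let $\xi=0$. By Table~\ref{tab2}, each of $\I_{41}$, $\I_{42}$, $\I_{14}^{tr}$, $\I_{15}^{tr}$ has $q+1$ columns, row sum $1$, and column sum $\binom q2$. After reordering its rows, each is a stack of $\binom q2$ identity matrices.

In the last assertion, the point orbits being compared have size $(q^3-q)/2$ and, by \eqref{eq_pairs}, the same pair $(m,\varepsilon)$. Apply \eqref{eq_sol} and \eqref{eq_kr}.

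\textbf{A(iii)} Distinct points $P(s),P(t)$ lie in exactly two planes of $\N_2$, namely $l_s^2l_t$ and $l_sl_t^2$. The planes of $\N_3$ correspond bijectively to the $3$-subsets of $\C$, and each pair lies in $q-1$ such subsets.

\textbf{B.} The tables were obtained for the $H$-orbits with no restriction on $q$. For $q=2,3$, the group $H$ acts faithfully on $\C$ and has order $(q+1)!$, so $H\cong\mathbf S_{q+1}$.

For $q=4$, the five points of $\C$ form a projective frame, so $G_4\cong\mathbf S_5$. The subgroup $H$ has index two and is normal; hence $G_4$ permutes the $H$-orbits. It preserves the number of points of $\C$ in a plane, and $\#\N_1=5\ne30=\#\N_4$. So it fixes every $\N_i$. It then preserves both $\C$ and $r_1(A)$, and so fixes every $\M_j$. Thus $G_4$ and $H$ have the same orbits on points and on planes.
\end{proof}

\section{The twisted cubic as a multiple saturating set and a multiple covering code}\label{sec_code}

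\begin{proof}[Proof of Theorem~\ref{th_code}]
\textbf{(i)} Any four points of $\C$ span the space. The points on no bisecant are the points off $\C$ with $\varepsilon\in\{0,-1\}$. By \eqref{eq_sol} and \eqref{eq_pairs}, $r_3=\mu>0$ at the T-points if $\xi\ne0$, and at the TO-points if $\xi=0$. At all other points on no bisecant, $r_3\ge(q^2-q-2)/6>\mu$. So $\C$ is $(2,\mu)$-saturating.

Choose $A$ on no bisecant with $r_3(A)=\mu$, and choose $P\in\C$ in one of these $\mu$ planes. Then $A$ is in fewer than $\mu$ planes spanned by points of $\C\setminus\{P\}$, so this set is not $(2,\mu)$-saturating. As $H$ is transitive on $\C$, the same holds for every $P\in\C$.

\textbf{(ii)} Any four columns of the parity check matrix are independent. Hence $C$ is a $[q+1,q-3,5]$ code, and each $5$-set of positions supports $q-1$ words of weight $5$, so that $A_5=(q-1)\binom{q+1}5$.

A vector is at distance more than $2$ from $C$ exactly when its syndrome represents a point $A$ on no bisecant. The weight $3$ vectors with that syndrome then correspond bijectively to the planes of $\N_3$ through $A$. By (i), the covering radius is $3$ and $C$ is a $(3,\mu)$-MCF code.

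Since $10\binom{q+1}5=\binom{q+1}3\binom{q-2}2$, the numerator of \eqref{eq_dens} is $\frac12(q-1)(q^2+q-4)\binom{q+1}3$. The denominator is $\frac12\mu q(q-1)(q+1)^2$. Therefore
\[
\gamma_\mu(C,3,q)=\frac{(q-1)(q^2+q-4)}{6\mu(q+1)}=
\begin{cases}
1+\dfrac{2(q-1)}{(q-2)(q+1)}&\text{if }\xi\ne0,\\[3mm]
1+\dfrac{2(q^2-q+2)}{q(q-3)(q+1)}&\text{if }\xi=0.
\end{cases}
\]
Both expressions exceed $1$ and tend to $1$ as $q\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDGMP} D. Bartoli, A.A. Davydov, M. Giulietti, S. Marcugini, F. Pambianco, Multiple coverings of the farthest-off points with small density from projective geometry, \emph{Adv. Math. Commun.} 9 (2015), 63--85.

\bibitem{BDMP} D. Bartoli, A.A. Davydov, S. Marcugini, F. Pambianco, On planes through points off the twisted cubic in $\PG(3,q)$ and multiple covering codes, \emph{Finite Fields Appl.} 67 (2020), 101710; arXiv:1909.00207.

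\bibitem{BPS} A. Blokhuis, R. Pellikaan, T. Sz\H{o}nyi, The extended coset leader weight enumerator of a twisted cubic code, arXiv:2103.16904.

\bibitem{BH} A.A. Bruen, J.W.P. Hirschfeld, Applications of line geometry over finite fields I: The twisted cubic, \emph{Geom. Dedicata} 6 (1977), 495--509.

\bibitem{CP} M. Ceria, F. Pavese, On the geometry of a $(q+1)$-arc of $\PG(3,q)$, $q$ even, \emph{Discrete Math.} 346 (2023), 113594.

\bibitem{DMP21} A.A. Davydov, S. Marcugini, F. Pambianco, Twisted cubic and plane-line incidence matrix in $\PG(3,q)$, arXiv:2103.11248.

\bibitem{DMP26} A.A. Davydov, S. Marcugini, F. Pambianco, Orbits and incidence matrices for points, planes and lines regarding the twisted cubic in $\PG(3,q)$, $q=2,3,4$, arXiv:2604.14628.

\bibitem{GL} G. G\"unay, M. Lavrauw, On pencils of cubics on the projective line over finite fields of characteristic $>3$, arXiv:2104.04756.

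\bibitem{Hirs} J.W.P. Hirschfeld, \emph{Finite Projective Spaces of Three Dimensions}, Oxford University Press, 1985.

\bibitem{KP} K. Kaipa, P. Pradhan, On the $PGL_2(q)$-orbits of lines of $PG(3,q)$ and binary quartic forms in characteristic three, arXiv:2508.11229.

\bibitem{Mori} S. Mori, Orbital Gauss sums associated with the space of binary cubic forms over a finite field, \emph{RIMS K\^oky\^uroku} 1715 (2010), 32--36.

\bibitem{TT} T. Taniguchi, F. Thorne, Orbital exponential sums for prehomogeneous vector spaces, \emph{Amer. J. Math.} 142 (2020), 177--213.
\end{thebibliography}
\end{document}
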